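\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Unknotting without increasing total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any unknot in $\R^3$ can be isotoped to a round circle so that its total curvature never increases. Total curvature presents no barrier to isotopy for $2$-bridge knots or torus knots either, but it does for a certain link of eight components.
\end{abstract}

\maketitle

\section{Introduction}

Total curvature is the oldest geometric measure of knotting. F\'ary \cite{Fa} and Milnor \cite{Mi} proved that a closed curve of total curvature less than $4\pi$ is unknotted, and Milnor showed that the infimum of total curvature over a knot type is $2\pi$ times the bridge number. These theorems say which knot types occur below a given level. They do not say how much curvature is needed to carry out an isotopy.

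For any measure of complexity there is a \emph{Gordian problem}: must some unknot be made more complicated before it can be untied? More generally, can two isotopic links be separated by a barrier? The problem is prominent in the study of knot energies and of thick ropes \cite{FHW}. Coward and Hass \cite{CH} found a split link of thick ropes that cannot be split without lengthening them, and Kusner and Kusner \cite{KK} found a Gordian pair of ropelength minimizers. Gabai width has local minima even for the unknot \cite{Zu}. On the other hand, Dynnikov \cite{Dy} showed that arc presentations of the unknot simplify monotonically. For total curvature, curves below $4\pi$ can be untied by a refinement of Milnor's argument (see \cite{Wh}), and Ekholm \cite{Ek} studied the corresponding question for regular homotopies. To our knowledge nothing was known about isotopies above $4\pi$, where knotting is possible.

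We will show that there are no Gordian unknots for total curvature: every smooth unknot is isotopic to a round circle through curves whose total curvature never increases (Corollary \ref{cor:unknot}). In fact any unknot, $2$-bridge knot or torus knot can be carried in this way to any other curve of its knot type that has smaller total curvature (Theorem \ref{thm:monotone}). Any split link with a non-convex component can be pulled apart in this way (Corollary \ref{cor:split}). Barriers do exist, however. We construct isotopic links, both of total curvature as close as we please to $16\pi$, such that every isotopy between them reaches $18\pi$ (Theorem \ref{thm:gordian}). We have not decided whether there is such a pair of knots.

The positive results rest on the uniqueness theorems for bridge spheres of Otal \cite{O1,O2}, Hayashi and Shimokawa \cite{HS1}, Scharlemann and Tomova \cite{ST}, and Ozawa \cite{Oz}. Milnor related curvature to bridge position by squeezing a curve towards a line, but squeezing may increase total curvature on the way. We observe that total curvature is a harmonic function on a three-parameter family of linear images of the curve. The maximum principle then provides a way to squeeze that meets no barrier.

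Knots with several unperturbed bridge spheres are known \cite{OT}, but these do not immediately give barriers, because a curve can be in different bridge positions for different directions. To rule this out in our example we compare two sweep-outs by planes, in the manner of Rubinstein and Scharlemann \cite{RS}. The comparison borrows the distance estimate of \cite{BS}, the spanning argument of \cite{JT}, and the use of subsurfaces in \cite{JMM}. The idea of obtaining new bridge spheres by turning along an essential torus appears in \cite{Ja}.

\section{Definitions and Notation}

A \emph{link} $L$ is a smooth closed $1$-manifold in $\R^3$, neither oriented nor labelled, and $|L|$ is its number of components. When convenient we parametrize $L$ by an embedding $\gamma$, with one copy of $\R/2\pi\mathbb{Z}$ for each component. An \emph{isotopy} is a path of such embeddings that is continuous in the $C^\infty$ topology.

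The \emph{total curvature} $\kappa(L)$ is the length of the spherical curve $\gamma'/|\gamma'|$. It is continuous in the $C^2$ topology. By Fenchel's theorem $\kappa(L)\ge 2\pi|L|$, with equality exactly when each component is a convex plane curve. For a vector $v\neq0$, let $N(L,v)$ be the number of critical points of $\langle\gamma,v\rangle$. The vectors for which this function is Morse form an open set of full measure, on which $N(L,\cdot)$ is locally constant. Milnor's formula \cite{Mi} is
\begin{equation}\label{eq:crofton}
\kappa(L)=\pi\cdot\bigl(\text{the average of } N(L,v) \text{ over } v\in S^2\bigr).
\end{equation}
An isotopy is \emph{monotone} if $\kappa$ is non-increasing along it. With a link type fixed, $\E_C$ denotes the space of links of that type with $\kappa<C$. Components of $\E_C$ will always mean path components.

Write points of $\R^3$ as $(p,z)$ with $p\in\R^2$, and call $z$ the \emph{height}. For $r>0$ put $S_r(p,z)=(rp,z)$. Let $\M_n$ be the space of links for which the derivative of the height has at most $2n$ zeros, counted with multiplicity. By Rolle's theorem $\M_n$ is open.

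Regard a plane in $\R^3$ as a sphere in $S^3=\R^3\cup\{\infty\}$. Let $P$ be the sphere $z=0$, and let $B_+$ and $B_-$ be the balls above and below it. A \emph{bridge sphere} for $L$ is a sphere transverse to $L$ that cuts it into two trivial tangles. Two links with bridge spheres are \emph{equivalent} if an orientation-preserving diffeomorphism of $S^3$ carries one link and sphere to the other; the sides may be exchanged. A link is a \emph{bridge position} if its height is a Morse function with all maxima above $P$ and all minima below. Then $P$ is a bridge sphere, and every link with a bridge sphere is equivalent to a bridge position.

Near one of its points on $P$, a bridge position can be tilted to have the form $s\mapsto(s,0,s^3+\epsilon s)$ with $\epsilon>0$. Letting $\epsilon$ pass through $0$ produces a bridge position with one more bridge. A bridge sphere is \emph{perturbed} if it is equivalent to one obtained in this way. This agrees with the definition by cancelling disks \cite[Lemma 3.1]{ST}. If the resulting position has $n$ bridges, then the deformation just described lies in $\M_n$.

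A \emph{compressing disk} for a bridge sphere is a disk on one side of it that misses the link and whose boundary is essential and non-peripheral in the punctured sphere. The \emph{distance} of the bridge sphere is the least distance, in the curve graph of the punctured sphere, between boundaries of compressing disks on opposite sides.

\section{New links from old}

We will use four ways of deforming a link, each with a controlled effect on total curvature. The first is to let the parametrization evolve by the linear heat equation $\partial_\tau\gamma=\gamma''$. The solution $\gamma_\tau$ is an isotopy for small $\tau\ge0$.

\begin{lemma}\label{lem:heat}
For small $\tau$ the isotopy $\gamma_\tau$ is monotone. If $\kappa(L)>2\pi|L|$, then $\kappa(\gamma_\tau)<\kappa(L)$ for all small $\tau>0$.
\end{lemma}

\begin{proof}
For each $v$, the function $\langle\gamma'_\tau,v\rangle$ solves the heat equation on each circle. Suppose it is not identically zero on a given circle. By Sturm's theorem \cite{An}, its number of zeros there is finite and non-increasing for $\tau>0$, and drops strictly across any time at which there is a multiple zero. Monotonicity follows from \eqref{eq:crofton} and continuity at $\tau=0$.

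Now suppose $\kappa(L)>2\pi|L|$, fix a small $\tau>0$, and choose $\tau_0\in(0,\tau)$ with $\kappa(\gamma_{\tau_0})>2\pi|L|$. Some component of $\gamma_{\tau_0}$ is not a convex plane curve. On it we can find $v$ so that $\langle\gamma'_{\tau_0},v\rangle$ has a multiple zero but does not vanish identically. Indeed, if the component is not planar, take $v$ orthogonal to $\gamma'_{\tau_0}$ and $\gamma''_{\tau_0}$ at any one point. If it is planar, it has a point of zero curvature; take $v$ to be its normal in the plane at that point.

Choose times $0<\tau_1<\tau_0<\tau_2<\tau$ at which all zeros of $\langle\gamma',v\rangle$ on this component are simple. There are fewer of them at $\tau_2$ than at $\tau_1$, and the same then holds for all vectors near $v$. By \eqref{eq:crofton}, $\kappa(\gamma_{\tau_2})<\kappa(\gamma_{\tau_1})$.
\end{proof}

The second deformation inserts a straight segment at no cost. Single out one component, and call a parametrized link \emph{straight} if this component is an affine function of $s$ near $s=0$.

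\begin{lemma}\label{lem:insert}
Let $\gamma_\tau$, $0\le\tau\le\tau_0$, be an isotopy in which the velocity vectors of the chosen component always span the same subspace $E$. Then there is a continuous family of links $\gamma_{\tau,\lambda}$, $0\le\lambda\le1$, with $\gamma_{\tau,0}=\gamma_\tau$ and $\kappa(\gamma_{\tau,\lambda})=\kappa(\gamma_\tau)$, such that the $\gamma_{\tau,1}$ are all affine on a common interval about $0$.
\end{lemma}

\begin{proof}
We change only the chosen component. Let $\phi$ be a smooth, weakly increasing, degree one map of the circle that is constant near $0$ and uniformly close to the identity. Put $\phi_\lambda=(1-\lambda)\,\mathrm{id}+\lambda\phi$ and $X=\gamma'_\tau\circ\phi_\lambda$. Then $m=\int X\,ds$ is uniformly small, and $G=\int XX^{T}ds$ is uniformly positive definite on $E$. So the function $\rho=1-\langle G^{-1}m,X\rangle$ is close to $1$, and $\int\rho X\,ds=0$. Define
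\[
\gamma_{\tau,\lambda}(s)=\gamma_\tau(0)+\int_0^s\rho X .
\]
This closed curve is $C^1$-close to the original one, so the new link is embedded. Its unit tangent is a weakly monotone reparametrization of the old one, so $\kappa$ is unchanged. For $\lambda=0$ we have $m=0$ and $\rho=1$. For $\lambda=1$, both $X$ and $\rho$ are constant near $0$.
\end{proof}

The third deformation corrugates a straight segment, which adds any prescribed amount of curvature. It converts an isotopy that stays below its initial level into a monotone one.

\begin{lemma}\label{lem:pad}
Suppose $C=\kappa(L)>2\pi|L|$. Then there is a component $U$ of $\E_C$ such that $L$ can be carried by a monotone isotopy to every link in $U$.
\end{lemma}

\begin{proof}
The heat equation multiplies each Fourier coefficient by a non-zero number, so it preserves the span of the velocity vectors of each component. Apply Lemma \ref{lem:insert} to the isotopy of Lemma \ref{lem:heat}. We find that $L$ is isotopic, at constant $\kappa$, to a straight link $\alpha$. We also find an isotopy of straight links, with $\kappa\le C$, from $\alpha$ to a link $\alpha'\in\E_C$. Let $U$ be the component containing $\alpha'$.

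Given $L'\in U$, join $\alpha'$ to $L'$ in $U$. Then continue at constant $\kappa$, by Lemma \ref{lem:insert}, to a straight link $\beta$. It suffices to find a monotone isotopy from $\alpha$ to $\beta$.

First we make the path $\gamma_t$ from $\alpha'$ to $\beta$ straight. Let $\chi$ be a smooth function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. From the chosen component subtract
\[
\chi(s/\epsilon)\bigl(\gamma_t(s)-\gamma_t(0)-s\gamma'_t(0)\bigr).
\]
This term is $O(\epsilon)$ in $C^1$, is bounded in $C^2$, and is supported on an interval of length $4\epsilon$. So for small $\epsilon$ the path stays embedded and in $\E_C$, and its ends do not change. We now have an isotopy $\gamma_t$, $0\le t\le 1$, from $\alpha$ to $\beta$, with $\kappa(\gamma_t)\le\kappa(\alpha)$ and with $\gamma_t(s)=p_t+se_t$ for $|s|\le\epsilon$.

Choose unit vectors $n_t\perp e_t$ continuously. Let $b$ be a function supported in $[-\epsilon/2,\epsilon/2]$ whose derivative consists of $2k$ consecutive congruent bumps, each unimodal of height $1$, with alternating signs. For large $k$ the function $b$ is uniformly small. Then the links $\gamma_t+a|e_t|\,b\,n_t$ are embedded for all $0\le a\le1$, and their total curvature is exactly $\kappa(\gamma_t)+4k\arctan a$.

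The function $g(t)=\max_{t'\ge t}\kappa(\gamma_{t'})$ is continuous and non-increasing, and it agrees with $\kappa(\gamma_t)$ at $t=0$ and $t=1$. Take $k>C/\pi$ and
\[
a(t)=\tan\frac{g(t)-\kappa(\gamma_t)}{4k}.
\]
This gives an isotopy from $\alpha$ to $\beta$ whose total curvature is $g(t)$.
\end{proof}

The fourth way is to apply a linear map. For $(a,r)$ in the upper half-space $\mathbb H=\R^2\times(0,\infty)$, put
\[
A_{a,r}(p,z)=(rp,\;z+\langle a,p\rangle).
\]
Thus $A_{0,1}$ is the identity and $A_{a,r}=S_rA_{a,1}$. The Poisson kernel of $\mathbb H$ is
\[
\Pi_r(\xi)=\frac{r}{2\pi(|\xi|^2+r^2)^{3/2}} .
\]

\begin{lemma}\label{lem:poisson}
For any link $L$,
\[
\kappa(A_{a,r}L)=\int_{\R^2}\Pi_r(\xi-a)\,f(\xi)\,d\xi,\qquad\text{where } f(\xi)=\pi N(L,(\xi,1)).
\]
In particular $u(a,r)=\kappa(A_{a,r}L)$ is a positive harmonic function on $\mathbb H$.
\end{lemma}

\begin{proof}
For $v=(v',v_3)$ we have $A_{a,r}^Tv=(rv'+v_3a,\,v_3)$. Hence
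\[
N(A_{a,r}L,v)=N\bigl(L,(a+rv'/v_3,\,1)\bigr)
\]
when $v_3\ne0$. If $v$ is uniformly distributed on $S^2$, then $v'/v_3$ has density $\Pi_1$. Now apply \eqref{eq:crofton}.
\end{proof}

\begin{lemma}\label{lem:squeeze}
Suppose $\Gamma\in\M_n$ and $C>2\pi n$. Then $\kappa(S_r\Gamma')<C$ for all sufficiently small $r$, uniformly for $\Gamma'$ in a neighborhood of $\Gamma$.
\end{lemma}

\begin{proof}
By Rolle's theorem there is $\delta>0$ such that $N(\Gamma',(\xi,1))\le2n$ whenever $|\xi|\le\delta$ and $\Gamma'$ is near $\Gamma$. For $|\xi|>\delta$ we have $\Pi_r(\xi)\le c\,r\,\Pi_1(\xi)$, where $c=(1+\delta^{-2})^{3/2}$. So Lemma \ref{lem:poisson} gives $\kappa(S_r\Gamma')\le2\pi n+c\,r\,\kappa(\Gamma')$.
\end{proof}

In this situation let $[\Gamma]_C$ denote the component of $\E_C$ that contains $S_r\Gamma$ for all small $r$. The uniformity in Lemma \ref{lem:squeeze} shows that \emph{$[\Gamma]_C$ is constant along any path in $\M_n$}.

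\begin{lemma}\label{lem:max}
Every component of $\E_C$ is $[\Gamma]_C$ for some $n<C/2\pi$ and some $\Gamma\in\M_n$.
\end{lemma}

\begin{proof}
Let $L\in\E_C$, and let $u$ and $f$ be as in Lemma \ref{lem:poisson}. Call $\xi\in\R^2$ \emph{regular} if $\langle\gamma,(\xi,1)\rangle$ is Morse. Almost every point is regular. Near a regular point $\xi$ the function $f$ is constant, so $u(a,r)\to f(\xi)$ as $(a,r)\to(\xi,0)$.

Choose $C'$ with $u(0,1)<C'<C$, and let $\Omega$ be the component of $\{u<C'\}$ containing $(0,1)$.

\medskip
{\bf Claim:} The closure of $\Omega$ contains $(\xi,0)$ for some regular $\xi$.
\medskip

Define $w$ to be $C'-u$ on $\Omega$ and $0$ on the rest of $\mathbb H$. Then $w$ is continuous and subharmonic, and $0\le w\le C'$. So for $0<\epsilon<1$,
\[
0<w(0,1)\le\int\Pi_{1-\epsilon}(\xi)\,w(\xi,\epsilon)\,d\xi .
\]
If the claim fails, then $w(\xi,\epsilon)\to0$ as $\epsilon\to0$ for almost every $\xi$. The integral then tends to $0$ by dominated convergence. This contradiction proves the claim.

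For such a $\xi$ we have $f(\xi)\le C'$. Hence $u<C$ on a half-ball about $(\xi,0)$, and this half-ball meets $\Omega$. So $(0,1)$ is joined in $\{u<C\}$ to $(\xi,r)$ for all small $r$. The link $\Gamma=A_{\xi,1}L$ has Morse height with $n=f(\xi)/2\pi<C/2\pi$ maxima, and $L\in[\Gamma]_C$.
\end{proof}

The topological input consists of the following known theorems.

\begin{thm}[\cite{O1,O2,HS1}, {\cite[Corollary 4.4]{ST}}, \cite{Oz}]\label{thm:unique}
Up to equivalence, the unknot, each $2$-bridge knot and each torus knot has exactly one unperturbed bridge sphere.
\end{thm}

\begin{thm}[\cite{HS2,BS}]\label{thm:haken}
Any bridge sphere of a split link meets some splitting sphere in a single circle.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{BH}}]\label{thm:wicket}
Consider the space of smooth trivial $n$-string tangles in the upper half-space, with endpoints free to move in the boundary plane. The inclusion of the subspace of tangles made of $n$ vertical semicircles is a homotopy equivalence.
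\end{thm}

\begin{thm}[\cite{JM}]\label{thm:plat}
Consider a plat on $2m\ge6$ strands with $k$ rows of twist regions, each region having at least three crossings. Its bridge sphere has distance $\lceil k/(2m-4)\rceil$.
\end{thm}

\section{Monotone Isotopy}

The theorems just quoted concern bridge spheres up to equivalence, while Lemma \ref{lem:squeeze} needs paths in $\M_n$. The translation is standard, and goes back to Hilden \cite{Hi}. We include it for completeness.

\begin{lemma}\label{lem:morse}
\begin{enumerate}
\item Every link in $\M_n$ is joined in $\M_n$ to a bridge position.
\item Suppose $\Gamma$ and $\Gamma'$ are bridge positions with $n$ bridges, and an orientation-preserving diffeomorphism $h$ of $S^3$ preserves $B_+$ and carries $\Gamma$ to $\Gamma'$. Then $\Gamma$ and $\Gamma'$ are joined in $\M_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a small perturbation the height is Morse, and the vertical line through each critical point meets the link nowhere else. Raise each maximum by adding to the height a narrow unimodal bump that peaks there, and lower each minimum similarly. This creates no intersections and no critical points.

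(2) After an isotopy of $h$ that preserves $P$ and is supported away from $\Gamma$, we may assume that $h$ is the identity near $\infty$. By the theorems of Smale \cite{Sm} and Cerf \cite{Ce}, $h$ is then isotopic to the identity through compactly supported diffeomorphisms that preserve $P$. Applying this isotopy to $\Gamma$ gives a path of trivial tangles in each half-space. The two paths have the same endpoints on $P$ at each time.

Call a tangle \emph{simple} if each of its arcs has just one critical point, which is nondegenerate. A simple tangle in the upper half-space is joined through simple tangles to one made of semicircles. To see this, raise all its maxima to a common height, and then slide the tangle down through $P$ until only small caps remain. So by Theorem \ref{thm:wicket}, each of our two paths is homotopic rel its ends to a path $\sigma^\pm_t$ of simple tangles.

The motions of the endpoints of $\sigma^+_t$ and $\sigma^-_t$ are homotopic paths in the configuration space of $2n$ points in $\R^2$. By isotopy extension there are diffeomorphisms $g_t$ of $\R^2$, with $g_0=g_1=\mathrm{id}$, that carry the endpoints of $\sigma_t^-$ to those of $\sigma_t^+$. The union of $\sigma^+_t$ and $(g_t\times\mathrm{id})\sigma^-_t$, with corners smoothed along $P$, is a path of bridge positions from $\Gamma$ to $\Gamma'$.
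\end{proof}

\begin{thm}\label{thm:components}
Fix any link type and any $C$. For a bridge position $\Gamma$ with fewer than $C/2\pi$ bridges, $[\Gamma]_C$ depends only on the equivalence class of $\Gamma$. Every component of $\E_C$ is $[\Gamma]_C$ for some such $\Gamma$ that is unperturbed.
\end{thm}

\begin{proof}
Let $R$ be the rotation by $\pi$ about a line in $P$ through the origin. It commutes with $S_r$ and is joined to the identity by rotations, so $[R\Gamma]_C=[\Gamma]_C$. Any equivalence preserves $B_+$, possibly after composition with $R$. So the first statement follows from Lemma \ref{lem:morse}(2).

By Lemmas \ref{lem:max} and \ref{lem:morse}(1), a given component is $[\Gamma]_C$ for a bridge position $\Gamma$ with $n<C/2\pi$ bridges. Choose $\Gamma$ with $n$ least. If $\Gamma$ were perturbed, it would be equivalent to a position that is joined in $\M_n$ to one with $n-1$ bridges. This contradicts the choice of $n$.
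\end{proof}

For example, a hyperbolic knot has finitely many bridge spheres with a given number of bridges \cite{Co}, so for such a knot each $\E_C$ has finitely many components.

Suppose $\Gamma$ is a bridge position of a split link. Cutting along the sphere provided by Theorem \ref{thm:haken} gives bridge spheres for two sublinks. The original bridge sphere is their connected sum, taken at points off the link. By induction, $\Gamma$ is equivalent to a bridge position whose non-split pieces lie in disjoint slabs, bounded by parallel vertical planes. Call such a position \emph{separated}. Note that $S_r$ preserves this property.

\begin{thm}\label{thm:monotone}
Let $L$ be an unknot, a $2$-bridge knot or a torus knot, or a split union of such knots. Then $\E_C$ is path connected whenever it is non-empty. If $L'$ is isotopic to $L$ and $\kappa(L')<\kappa(L)$, then there is a monotone isotopy from $L$ to $L'$.
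\end{thm}

\begin{proof}
By Theorem \ref{thm:components}, each component of $\E_C$ is $[\Gamma]_C$ for an unperturbed bridge position $\Gamma$, which we may take to be separated. The bridge sphere of each knot in $\Gamma$ is then unperturbed as well.

For each knot of $L$ fix one unperturbed bridge position $\Gamma_i$. By Theorem \ref{thm:unique}, we may assume that the knots of $\Gamma$ are horizontal translates of $\Gamma_i$ or $R\Gamma_i$, in some order. If $\Gamma'$ is another position of this form, we can pass from $S_r\Gamma$ to $S_r\Gamma'$ by moving the knots far apart and then moving each one rigidly. This does not change $\kappa$. So $[\Gamma]_C=[\Gamma']_C$, and $\E_C$ is connected.

For the last statement take $C=\kappa(L)$. Then $C>\kappa(L')\ge2\pi|L|$, so Lemma \ref{lem:pad} applies. The component $U$ that it provides is all of $\E_C$, and so contains $L'$.
\end{proof}

\begin{cor}\label{cor:unknot}
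Every unknot in $\R^3$ can be carried to a round circle by a monotone isotopy.
\end{cor}

\begin{proof}
If $\kappa>2\pi$, apply Theorem \ref{thm:monotone}. Otherwise the unknot is a convex plane curve, and it can be made round through convex plane curves.
\end{proof}

\begin{cor}\label{cor:split}
Let $L$ be any split link with a component that is not a convex plane curve. Then a monotone isotopy carries $L$ to a link whose non-split pieces are separated from each other by parallel planes.
\end{cor}

\begin{proof}
The component $U$ of Lemma \ref{lem:pad} contains $S_r\Gamma$ for some separated bridge position $\Gamma$, by Theorem \ref{thm:components}.
\end{proof}

\section{A Gordian Pair}

We now construct a link type for which $\E_{18\pi}$ is disconnected. Call a rational tangle in $D^2\times I$ a \emph{clasp} if one arc has both ends in $D^2\times\{0\}$, the other has both ends in $D^2\times\{1\}$, and $\partial D^2\times\{1/2\}$ bounds no disk that misses the arcs. Closing a clasp with an unknotted arc at each end gives a non-split $2$-bridge link of two components, and every such link arises in this way. We use two clasps. The \emph{plain} clasp closes to the Hopf link. The \emph{marked} clasp closes to the $2$-bridge link whose double branched cover is the lens space $L(10,3)$.

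Let $J=J_1\cup J_2$ be a bridge position in which each of the two components has two bridges, and whose distance exceeds an absolute constant $d_0$ to be specified in the proof of Lemma \ref{lem:isolated}. Such a link is provided by Theorem \ref{thm:plat}: take a plat on eight strands with many rows, with odd twisting only on strands $2,3$ and on strands $6,7$ in the first row.

Let $V=V_1\cup V_2$ be a thin neighborhood of $J$. The sphere $P$ meets $V$ in eight disks, which cut each $V_i$ into four tubes, alternately above and below $P$. Fill the four tubes of each $V_i$ with one marked clasp and three plain ones, with matching endpoints. This makes a closed chain of four unknots in each $V_i$.

Let $L_0$ be the resulting link of eight components when both marked clasps are above $P$. Let $L_1$ be obtained from $L_0$ by sliding the chain in $V_2$ along $J_2$ by one tube. So $L_0$ and $L_1$ are isotopic, and $L_1$ has one marked clasp on each side of $P$.

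Each tube, together with a neighborhood of a bridge disk of $J$, is a ball containing a rational tangle. These balls can be taken disjoint. Hence $P$ is a bridge sphere for both links, and after an isotopy preserving $P$ we may regard them as bridge positions with one maximum on each component.

Each component $K$ meets $P$ in two points, which lie in one of the eight disks. Call that disk $D_K$. The upper arc of $K$ is clasped with the upper arc of another component $K^+$, and its lower arc with the lower arc of a component $K^-$. Since the chains have length four, $K^+\ne K^-$. If all other components are deleted, then $B_+$, with the arcs of $K$ and $K^+$ and the curve $\partial D_K$, is just a copy of the clasp with its curve $\partial D^2\times\{1/2\}$. The same holds for $K$ and $K^-$ in $B_-$.

\begin{lemma}\label{lem:inequivalent}
The bridge positions $L_0$ and $L_1$ are not equivalent.
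\end{lemma}

\begin{proof}
A two-component sublink is either split, or a Hopf link, or the closure of one of the two marked clasps. For each of the two sublinks of the last kind, $P$ is a $2$-bridge sphere. Call the side containing the clasp the \emph{marked side}. In the other side $\partial D_K$ bounds a disk separating the two arcs. So the sublink, with its sphere and marked side, is the same in all cases up to orientation-preserving diffeomorphism.

No such diffeomorphism exchanges the two sides. If one did, it would lift to an orientation-preserving diffeomorphism of $L(10,3)$ exchanging the two Heegaard solid tori. But their cores have different self-linking numbers, namely $3/10$ and $7/10$.

So an equivalence must take marked sides to marked sides. The two marked sides coincide for $L_0$ and are opposite for $L_1$.
\end{proof}

Let $Y$ be the complement in $P$ of the interiors of the eight disks $D_K$. Its curve graph is that of $P-J$. A simple closed curve in $P-L_0$ \emph{cuts} $Y$ if it cannot be isotoped into one of the $D_K$. Such a curve, in minimal position with $\partial Y$, meets $Y$ in essential arcs or in one essential closed curve. These are vertices of the arc and curve graph of $Y$.

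We use two standard facts about this graph (see \cite[Section 2]{MM}). If two curves cut $Y$, then the distance between their pieces in $Y$ is bounded in terms of their intersection number. Also, distance between closed curves in the curve graph is bounded in terms of distance in the arc and curve graph.

\begin{lemma}\label{lem:disks}
Let $E\subset B_\pm$ be a compressing disk for $L_0$. Then $\partial E$ cuts $Y$, and some component of $\partial E\cap Y$ can be made disjoint from the boundary of a compressing disk for $J$ in $B_\pm$.
\end{lemma}

\begin{proof}
Put $\partial E$ in minimal position with $\partial Y$. The annuli $\partial V\cap B_\pm$ are incompressible in $B_\pm-L_0$. On the outside this is because their cores are meridians of $J$, and on the inside it is part of the definition of a clasp. So we may assume that $E$ meets these annuli only in arcs.

Suppose there are no arcs. If $E$ lay in a tube, its boundary would be parallel to some $\partial D_K$, contrary to incompressibility. So $E$ lies outside $V$, and it is itself a compressing disk for $J$.

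Otherwise an outermost arc $\alpha$ cuts off a disk $E'\subset E$ with boundary $\alpha\cup\beta$, where $\beta\subset P$. If $E'$ lay in a tube, then $\beta$ would separate the two punctures of some $D_K$, and $E'$ would separate the two ends of an arc of $K$. So $E'$ lies outside $V$, and $\beta$ is an essential arc in $Y$.

If $\alpha$ spans its annulus, then $E'$ extends to a bridge disk for $J$. The frontier of a neighborhood of this disk and the tube is the required compressing disk. If $\alpha$ does not span, slide it into $\partial Y$ to obtain a disk outside $V$ with boundary in $Y$. This boundary is essential because $\beta$ is, and it is not peripheral because a meridian of $J$ bounds no such disk. So this is the required compressing disk.
\end{proof}

Call a direction $v$ \emph{good} for a link of eight components if $\langle\gamma,v\rangle$ is Morse and has just one maximum on each component. The main step is to show that all good directions give the same bridge sphere.

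\begin{lemma}\label{lem:isolated}
Let $\Gamma$ be a bridge position equivalent to $L_0$, and let $v$ be any good direction for $\Gamma$. Then some plane $Q$ orthogonal to $v$ separates the maxima of $\langle\gamma,v\rangle$ from its minima and is isotopic to $P$ through spheres transverse to $\Gamma$.
\end{lemma}

\begin{proof}
We transfer the notation $D_K$, $K^\pm$ and $Y$ to $\Gamma$. We may assume that $v$ is not vertical. After a linear change of coordinates that preserves $z$, the function $\langle\cdot,v\rangle$ is the first coordinate $x$. Let $Q_s$ be the plane $x=s$. Since $v$ is good, \emph{each component of $\Gamma$ meets $Q_s$ in at most two points}.

Let $t_-$ be the height of the highest minimum of $\Gamma$, and $t_+$ that of the lowest maximum. For $t_-<t<t_+$ the plane $P_t=\{z=t\}$ is identified with $P$ by following the sixteen strands of $\Gamma$. When the line $P_t\cap Q_s$ misses $\Gamma$, it gives a simple closed curve $c(t,s)$ in $P-\Gamma$. This curve divides $P_t$ into a left half $x\le s$ and a right half $x\ge s$. Call a half \emph{small} if it has at most one puncture or is isotopic to some $D_K$. So $c(t,s)$ fails to cut $Y$ exactly when one of its halves is small.

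\medskip
{\bf Claim 1:} There is a plane $Q=Q_s$ transverse to $\Gamma$, and there are $t_1,t_2$, such that the left half is small at height $t_1$ and the right half is small at height $t_2$.
\medskip

Fix any $s$. As $t$ increases, $c(t,s)$ changes only at the heights of the points of $Q_s\cap\Gamma$, and there are at most $16$ such points. So we obtain at most $17$ curves, and consecutive ones have intersection number at most $16$. For $t$ near $t_+$, a small round circle about the two punctures near a lowest maximum bounds a compressing disk above $P_t$. This circle meets $c(t,s)$ at most twice. The same happens near $t_-$.

Suppose that all the curves $c(t,s)$ cut $Y$. Then Lemma \ref{lem:disks} and the two facts preceding it bound the distance of $J$ by an absolute constant. This is the constant $d_0$, so we have a contradiction.

Hence for each $s$ there is a height with a small left half or a height with a small right half. Each of these two conditions on $s$ is open. The first holds for very negative $s$, and the second for very positive $s$. So both hold on some open interval, and the claim follows.

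\medskip
The two halves at one height cannot both be small, so $t_1\ne t_2$. Rotating by $\pi$ about the vertical axis if necessary, assume $t_1<t_2$. Let $H_1\subset P_{t_1}$ and $H_2\subset P_{t_2}$ be the small halves. Consider the quadrants
\[
\Lambda_1=\{x\le s,\ z\le t_1\},\qquad \Lambda_2=\{x\ge s,\ z\ge t_2\}.
\]
Each $\Lambda_i$ is a ball bounded by $H_i$ and a half-plane $F_i\subset Q$. The definition of a clasp gives the following fact.

\medskip
$(*)$ If $H_2$ is isotopic to $D_K$ and the part of $K$ above $t_2$ lies in $\Lambda_2$, then $K^+$ meets $\Lambda_2$. The corresponding statement holds for $H_1$, $\Lambda_1$ and $K^-$.
\medskip

\noindent Indeed, otherwise $F_2$ would be a disk bounded by $\partial D_K$ that misses the upper arcs of both $K$ and $K^+$.

\medskip
{\bf Claim 2:} A component that meets $\Lambda_i$ also meets $H_i$.
\medskip

Suppose, by symmetry, that $K$ meets $\Lambda_1$ but not $H_1$. Then $K$ meets $F_1$ in two points, and these are all its points on $Q$. So the part of $K$ outside $\Lambda_1$ lies in $x>s$. It follows that both points of $K$ at height $t_2$ lie in $H_2$. Thus $H_2$ is isotopic to $D_K$, and the part of $K$ above $t_2$ lies in $\Lambda_2$. By $(*)$, the component $K^+$ meets $\Lambda_2$, and it does not meet $H_2$.

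The same argument, turned upside down and applied to $K^+$, shows that $(K^+)^-$ meets $\Lambda_1$ but not $H_1$. Applying the first argument to this component shows that it meets $H_2$. So $(K^+)^-=K$, which means that $K^+=K^-$. This contradiction proves the claim.

\medskip
{\bf Claim 3:} The ball $\Lambda_i$ is a product between $H_i$ and $F_i$ in which $\Gamma$ is vertical.
\medskip

Take $i=1$; the other case is the same. If $H_1$ has no puncture, then $\Lambda_1$ misses $\Gamma$ by Claim 2. Otherwise the punctures of $H_1$ lie on one component $K$, and no other component meets $\Lambda_1$. If $H_1$ has one puncture, then by parity so does $F_1$. Then $\Gamma\cap\Lambda_1$ is a single arc, and it is unknotted because $K$ is an unknot.

It remains to consider the case that $H_1$ is isotopic to $D_K$. By $(*)$ the lower arc of $K$ does not lie in $\Lambda_1$, so it meets $F_1$ in two points. Consider the ball below $P_{t_1}$, with only the arcs of $K$ and $K^-$. This is a clasp, and $F_1$ divides it into two $2$-string tangles. Its double branched cover is a solid torus. The disk $F_1$ lifts to an annulus whose boundary curves are not null-homotopic in this solid torus. The annulus is therefore incompressible, and so boundary parallel.

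It follows that one of the two tangles is covered by a solid torus in which the lifts of $\partial F_1$ are longitudes. That tangle is rational \cite{Li}, and the condition on longitudes makes it a pair of vertical arcs in a product. It cannot be the tangle outside $\Lambda_1$, which contains an arc of $K^-$ with both ends on $P_{t_1}$. So it is the tangle in $\Lambda_1$, proving the claim.

\medskip
By Claim 3, $Q$ is isotopic, transversely to $\Gamma$, to the sphere
\[
\widehat P=H_1\cup\bigl(Q\cap\{t_1\le z\le t_2\}\bigr)\cup H_2 .
\]
In particular $\widehat P$ meets $\Gamma$ at most $16$ times. After a small adjustment near $\infty$, it lies in the product region between two level spheres and separates them. So it meets each of the sixteen strands an odd number of times, hence exactly once.

A sphere in this region that separates the two ends must meet every strand, and one that does not separate them meets every strand an even number of times. So $\widehat P$ is incompressible in the complement of the strands. It is therefore isotopic to a level sphere \cite[Proposition 3.1]{Wa}. Finally, $Q$ meets each component twice, so it separates the maxima of $x$ from the minima.
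\end{proof}

\begin{thm}\label{thm:gordian}
For every $\epsilon>0$ there are two isotopic links of eight components, each of total curvature less than $16\pi+\epsilon$, such that every isotopy between them passes through a link of total curvature at least $18\pi$.
\end{thm}

\begin{proof}
Take $S_rL_0$ and $S_rL_1$ with $r$ small. By Lemma \ref{lem:squeeze} their total curvatures are less than $16\pi+\epsilon$. We may assume $\epsilon<2\pi$, and we must show that they lie in different components of $\E_{18\pi}$.

Let $L\in\E_{18\pi}$. By \eqref{eq:crofton} there is a Morse direction with at most $16$ critical points. Since $L$ has eight components, this direction is good. After a small change of direction the critical values are also distinct; call such a direction \emph{very good}.

Say that a good direction has \emph{type zero} if some rigid motion making it vertical turns $L$ into a bridge position equivalent to $L_0$. By Lemma \ref{lem:isolated}, either all good directions of $L$ have type zero or none does. A very good direction for $L$ remains very good for nearby links, and whether it has type zero does not change. So the property of having a direction of type zero is locally constant on $\E_{18\pi}$.

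The vertical direction is good for both of our links. It has type zero for $S_rL_0$, and by Lemma \ref{lem:inequivalent} it does not have type zero for $S_rL_1$.
\end{proof}

\end{document}
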